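\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bx}[1]{\|#1\|_{\square}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Estimation of the invariant distribution function of a high-dimensional diffusion: logarithmic cost of the dimension and effect of the sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long a $d$-dimensional diffusion on the torus has to be observed in order to estimate its invariant law uniformly over all axis-parallel boxes. With $n$ independent observations the error is of order $\sqrt{d/n}$, and arguments based on mixing suggest $\sqrt{d/T}$ for a trajectory of length $T$. We prove that the minimax rate is $\sqrt{\log(2d)/T}$, and that the occupation measure attains it. The invariant law is assumed to satisfy a Poincar\'e inequality and to be a Gibbs measure with interactions of bounded order and bounded total strength per coordinate. Neither sparsity nor reversibility is required. We then consider a reversible diffusion observed $n$ times with step $\Delta$, and obtain the minimax rate $\sqrt{\log(2d)/(n\Delta)}+\sqrt{d/n}$. In particular, a Markov chain whose spectral gap is of order $(\log d)/d$ can have the same order of discrepancy as independent points. All the bounds are non-asymptotic.

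\medskip
\noindent Empirical distribution function, ergodic diffusion, high dimension, minimax rate, discrepancy, discrete observation.
\end{abstract}

\section{Introduction}

Consider the stationary solution of
\begin{equation}\label{eq:model}
dX_t=b(X_t)\,dt+\sqrt2\,\sigma(X_t)\,dW_t,\qquad t\in[0,T],
\end{equation}
on the torus $\T^d=[0,1)^d$, where $W$ is a $d$-dimensional Brownian motion. We want to estimate its invariant law $\pi$ in the distance
$$\bx{\nu-\pi}:=\sup\{|\nu(A)-\pi(A)|:\ A\text{ is a box}\},$$
a box being a product of $d$ intervals. This distance dominates the uniform distance between distribution functions. The question is how the required observation time grows with $d$.

In statistics, a bound on this distance gives simultaneous confidence intervals for the probabilities of all events defined by thresholds on the coordinates. In Monte Carlo integration the distance is called discrepancy, and it controls the integration error through the Koksma--Hlawka inequality \cite{DR}. For point sets the dependence on $d$ is known to be linear \cite{HNWW,Hin}.

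For diffusions, the literature concerns a fixed dimension. The scalar case is treated by Kutoyants \cite{Kut} and by van der Vaart and van Zanten \cite{VZ}. Rohde and Strauch \cite{RS} prove uniform central limit theorems in higher dimension, and show that the occupation measure is more regular than the empirical measure of independent data. The same regularity lies behind the fast rates for the invariant density found in \cite{CL,DalR,Str,AG}: the time spent in a thin set has a small variance.

Bounds that are explicit in $d$ are available for Markov chains, from the work of Dick, Rudolf and Zhu \cite{DRZ} and of Dick and Rudolf \cite{DR}. For $n$ steps of a reversible chain with spectral gap $\mathrm{gap}$, the latter paper obtains a discrepancy bound whose leading term is of order
$$\Big(\frac{d\log n+d^2\log(5d)}{n\cdot\mathrm{gap}}\Big)^{1/2}.$$
Arguments of this type, like the blocking method of \cite{Yu}, multiply the relaxation time by the complexity of the class of boxes. That complexity is at least of order $d$, so they cannot give less than $\sqrt{d/T}$ for \eqref{eq:model}. To our knowledge the true dependence on $d$ was not known, even for Brownian motion.

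We show that it is logarithmic. For the class $\Sigma$ of Section \ref{s:model},
$$\inf_{\tilde\pi}\sup_{\Sigma}\E\bx{\tilde\pi-\pi}\asymp 1\wedge\sqrt{\frac{\log(2d)}{T}},$$
with constants that depend neither on $d$ nor on $T$. If the diffusion is reversible and is observed $n$ times with step $\Delta$, the minimax rate becomes
$$1\wedge\Big(\sqrt{\frac{\log(2d)}{n\Delta}}+\sqrt{\frac dn}\Big).$$

The reason can be seen on a box obtained by removing from the cube $k$ slabs of width $1/k$, in $k$ different directions. The choice of the directions has entropy at most $k\log d$. With independent data, each slab contributes a variance $1/(kn)$. The product of entropy and total variance is then $(k\log d)/n$, which grows with $k$. For a diffusion, each slab contributes only $1/(k^2T)$, and the product is $(\log d)/T$ for every $k$.

To make a proof of this, we must deal with the intersections of the slabs and with the dependence between coordinates. We restore the slabs one at a time, starting from the thinnest, and compensate by a weight on the remaining box. Each error is a derivative in a single direction, so errors in different directions add in $\ell^2$. The weight depends on all the restored slabs. We write it as an average of weights that depend on only a few of them, and a supermartingale shows that these remain small.

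Several ingredients are classical. The estimation of additive functionals through the Dirichlet form goes back to Kipnis and Varadhan \cite{KV}, and the exponential bound we need is due to Wu \cite{Wu}. Dyadic chaining for boxes was used by Aistleitner \cite{Ais}. The random choice of a few slabs is in the spirit of Maurey's empirical method \cite{Pis}, and the random choice of interactions is the device of Edwards and Sokal \cite{ES}. Laplace transforms of reversible chains are written as powers of a self-adjoint operator in, for instance, \cite{LP}.

Section \ref{s:model} gives the assumptions, and Section \ref{s:iid} recalls the independent case. Sections \ref{s:cont} and \ref{s:disc} state the results for continuous and discrete observations. They are proved in Sections \ref{s:pcont} and \ref{s:pdisc}. The lemmas are proved in the appendix.

\section{Model Assumptions}\label{s:model}

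The coefficients in \eqref{eq:model} are smooth and periodic. No bound on them or on their derivatives enters the results. Under the ellipticity condition below, $\pi$ is unique and has a smooth positive density, which we write $\pi(x)=e^{-V(x)}$. We always take $X_0\sim\pi$.

\medskip
\noindent\textbf{A1}: \textit{We have $\sigma\sigma^T\ge \mathrm{Id}$. For some $\tau\ge1$ and all smooth $g$ on $\T^d$,}
$$\mathrm{Var}_\pi(g)\le\tau\int|\nabla g|^2d\pi .$$

\noindent\textbf{A2}: \textit{For some $M>0$, $|V(x)-V(x')|\le M$ whenever $x$ and $x'$ differ in only one coordinate.}

\medskip
\noindent\textbf{A3 (Interactions of bounded order)}: \textit{Up to an additive constant, $V=\sum_{\Lambda}V_\Lambda$. The sum is over the sets $\Lambda\subset\{1,\dots,d\}$ with $1\le\#\Lambda\le r$, the measurable function $V_\Lambda$ depends only on the coordinates in $\Lambda$, and}
$$\sum_{\Lambda\ni i}(\sup V_\Lambda-\inf V_\Lambda)\le M\qquad\text{\textit{for every }}i.$$

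Assumption A3 implies A2. It allows both lattice and mean-field interactions, and $M$ need not be small. If $M$ is small in terms of $r$, then $\tau$ is automatically bounded independently of $d$. This follows from \cite{Wu2} and the Poincar\'e inequality for the one-dimensional conditional laws; we will not use it.

\begin{definition}
We denote by $\Sigma=\Sigma(d,M,r,\tau)$ the set of pairs $(b,\sigma)$ satisfying A1 and A3, and by $\Sigma_{\rm rev}$ the subset for which $X$ is reversible.
\end{definition}

Throughout, $K:=e^M$. The constants $c,C>0$ depend only on $M$ and, when A3 is assumed, on $r$. We write $|A|$ for Lebesgue measure, $\nu(f)=\int f\,d\nu$, and $\|\cdot\|_2$ for the norm of $L^2(\pi)$. We set
$$L(A):=\log(1/|A|).$$
Let $\G_q$ be the set of nonempty boxes $\prod_i[\alpha_i,\beta_i)\subset[0,1)^d$ with endpoints in $2^{-q}\Z$. A box is \emph{dyadic} if it belongs to some $\G_q$, and we use the same word for its sides.

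\section{Independent observations}\label{s:iid}

Boxes have Vapnik--Chervonenkis dimension $2d$. The empirical measure of $n$ independent points therefore has expected error at most $C\sqrt{d/n}$; see \cite{HNWW}. Doerr \cite{Doe} proved that this order is exact for uniform points when $n\ge d$.

A better choice of the points cannot remove the factor $d$. By Hinrichs \cite{Hin}, a point set with discrepancy at most $\epsilon\le\epsilon_0$ with respect to the uniform law has at least $cd/\epsilon$ points. Dick \cite{Dick} recently showed that the exponent $2$ in the upper bound $Cd/\epsilon^2$ cannot be improved either. These facts serve only as a benchmark.

\section{Continuous observations}\label{s:cont}

\subsection{Construction of the estimator}

We use the occupation measure
$$\hat\pi_T(A):=\frac1T\int_0^T1_A(X_t)\,dt .$$
It has no tuning parameter and requires no knowledge of the coefficients or of the interactions. For $z>0$ we set
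\begin{equation}\label{eq:eps}
u:=\log(2d)+z,\qquad \varepsilon:=\sqrt{\tau u/T}.
\end{equation}

\subsection{Main results, continuous framework}

We first bound the error on a box in terms of its volume.

\begin{proposition}\label{p:main}
Let $z>0$ and $L_*\ge0$, and put
$$D:=\sup\{|\hat\pi_T(A)-\pi(A)|:\ A\text{ dyadic},\ L(A)\le L_*\},\qquad \delta:=\sqrt\varepsilon+D/\sqrt\varepsilon .$$
Each of the following holds with probability at least $1-e^{-z}$, simultaneously for all dyadic boxes $A$ with $L=L(A)\le L_*$.
\begin{itemize}
\item Under A1 and A3,
$$|\hat\pi_T(A)-\pi(A)|\le C(1+L)^2\,\varepsilon\,\big(e^{-L/(8K)}+\delta\big).$$
\item Under A1 and A2,
$$|\hat\pi_T(A)-\pi(A)|\le C(1+L)^2e^{3KL/2}\,\varepsilon\,(1+\delta).$$
\end{itemize}
\end{proposition}

The quantity $D$ appears on the right with a small coefficient and can be absorbed. This gives our main result.

\begin{theorem}[Logarithmic dependence on the dimension]\label{t:main}
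Suppose that A1 and A3 hold. For all $d\ge1$, $T>0$ and $z>0$,
$$\PP\Big(\bx{\hat\pi_T-\pi}>C\sqrt{\frac{\tau(\log(2d)+z)}{T}}\Big)\le e^{-z}.$$
In particular, $\sup_\Sigma\E\bx{\hat\pi_T-\pi}\le C\sqrt{\tau\log(2d)/T}$.
\end{theorem}

For interactions of arbitrary order, a time proportional to $\tau\log(2d)$ still gives any fixed accuracy.

\begin{theorem}[Arbitrary interactions]\label{t:gen}
Suppose that A1 and A2 hold. With probability at least $1-e^{-z}$,
$$\bx{\hat\pi_T-\pi}\le C\Big(\frac{\tau(\log(2d)+z)}{T}\Big)^{1/(16K^2)} .$$
\end{theorem}

We do not know whether the exponent can be taken equal to $1/2$ in this generality. The rate of Theorem \ref{t:main} is optimal in $d$ and $T$ jointly, for fixed $M$, $r$ and $\tau$.

\begin{theorem}[Lower bound]\label{t:low}
For all $d\ge1$ and $T>0$,
$$\inf_{\tilde\pi}\sup_{\Sigma_{\rm rev}}\E\bx{\tilde\pi-\pi}\ge c\Big(1\wedge\sqrt{\frac{\log(2d)}T}\Big),$$
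where the infimum is over all estimators based on $(X_t)_{t\le T}$.
\end{theorem}

The proof of Theorem \ref{t:low} uses only boxes that constrain one coordinate. Up to constants, the whole distribution function is thus no harder to estimate than its $d$ marginals.

It matters that the conditional densities are bounded below on a bounded interval. The following example has independent coordinates and Poincar\'e constant one, and yet needs a time almost linear in $d$.

\begin{proposition}\label{p:ou}
Let $X$ be the stationary solution of $dX_t=-X_t\,dt+\sqrt2\,dW_t$ in $\R^d$, $d\ge7$. Then, with the supremum taken over the boxes of $\R^d$ and $C$ an absolute constant,
$$\E\bx{\hat\pi_T-\pi}\ge1-e^{-1}-C\,\frac{(1+T)\log d}{d}.$$
\end{proposition}

\section{Main results, discrete framework}\label{s:disc}

We now observe $n$ points with step $\Delta>0$, and put $T=n\Delta$. By stationarity, we may take the observation times to be $t_k=(k-\frac12)\Delta$. The estimator is
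$$\hat\pi_{n,\Delta}(A):=\frac1n\sum_{k=1}^n1_A(X_{t_k}).$$
We compare it with $\hat\pi_T$ through an inequality in which no relaxation time appears. It would be an equality for sampling at the times of an independent Poisson process of rate $1/\Delta$.

\begin{proposition}\label{p:samp}
If $X$ is reversible, then for every bounded measurable $G$,
$$\E\exp\big(n\,\hat\pi_{n,\Delta}(G)-n\,\hat\pi_T(e^G-1)\big)\le1 .$$
\end{proposition}

\begin{theorem}\label{t:disc}
Let $(b,\sigma)\in\Sigma_{\rm rev}$. For all $d,n\ge1$ and $\Delta,z>0$, with probability at least $1-2e^{-z}$,
$$\bx{\hat\pi_{n,\Delta}-\pi}\le C\Big(\sqrt{\frac{\tau(\log(2d)+z)}{n\Delta}}+\sqrt{\frac{d+z}{n}}\Big).$$
Consequently there are two regimes.
\begin{itemize}
\item If $\Delta\le\tau\log(2d)/d$, then $\E\bx{\hat\pi_{n,\Delta}-\pi}\le C\sqrt{\tau\log(2d)/T}$.
\item If $\Delta\ge\tau\log(2d)/d$, then $\E\bx{\hat\pi_{n,\Delta}-\pi}\le C\sqrt{d/n}$.
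\end{itemize}
\end{theorem}

For example, Brownian motion sampled with step $\log(2d)/d$ is a chain with spectral gap of order $\log(2d)/d$. A bound of the form $\sqrt{d/(n\cdot\mathrm{gap})}$ would require $n$ of order $d^2/\log(2d)$ to give a small fixed error. Theorem \ref{t:disc} requires $n$ of order $d$, which by \cite{Hin} no point set can improve. The theorem concerns exact observations of the diffusion, and does not include the bias of a numerical scheme.

\begin{theorem}\label{t:lowdisc}
For all $d,n\ge1$ and $\Delta>0$,
$$\inf_{\tilde\pi}\sup_{\Sigma_{\rm rev}}\E\bx{\tilde\pi-\pi}\ge c\,\Big(1\wedge\Big(\sqrt{\frac{\log(2d)}{n\Delta}}+\sqrt{\frac dn}\Big)\Big),$$
where the infimum is over all estimators based on $X_{t_1},\dots,X_{t_n}$. If the data are instead $n$ independent draws from $\pi$, the minimax risk is at least $c(1\wedge\sqrt{d/n})$.
\end{theorem}

For the term $\sqrt{d/n}$ in the first statement, we use that the class puts no upper bound on $\sigma$. The last statement shows that the gain in Theorem \ref{t:main} comes from observing a trajectory. Assumption A3 alone does not produce it.

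\section{Proofs of the main results, continuous framework}\label{s:pcont}

\subsection{Proof of Proposition \ref{p:main}}

We begin with two lemmas.

\begin{lemma}\label{l:box}
Suppose that A2 holds.

1) For every Borel set $S\subset[0,1)$ and every box $A$, we have $\pi(x_i\in S)\le K|S|$ and $\pi(A)\le|A|^{1/K}$.

2) For every probability measure $\nu$, every integer $q\ge0$ and every $L_*\ge0$,
$$\bx{\nu-\pi}\le\max_{A\in\G_q,\ L(A)\le L_*}|\nu(A)-\pi(A)|+2e^{-L_*/K}+2Kd\,2^{-q}.$$
\end{lemma}

Let $f$ and $w\ge0$ be bounded measurable functions. We say that $w$ \emph{controls} $f$ if
$$\Big|\int fg^2d\pi\Big|\le2\|\nabla g\|_2\Big(\int wg^2d\pi\Big)^{1/2}$$
for every smooth $g$ with $\|g\|_2=1$. Taking $g=1$ shows that $\pi(f)=0$ in this case.

\begin{lemma}\label{l:exp}
Suppose that A1 holds.

1) If $w$ controls $f$, then for all $\lambda,y>0$,
$$\PP\Big(|\hat\pi_T(f)|>\lambda\hat\pi_T(w)+\frac{y}{\lambda T}\Big)\le2e^{-y}.$$

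2) For every box $B$ and bounded measurable $\Psi$, the function $2\tau\|\Psi\|_\infty^2(1_B+\pi(B))$ controls $1_B\Psi-\pi(1_B\Psi)$.
\end{lemma}

Fix an integer $m_0$, depending only on $M$ and (under A3) on $r$, such that $\eta:=K2^{2-m_0}$ satisfies
\begin{equation}\label{eq:eta}
\eta\le\tfrac12,\qquad\text{and, under A3,}\qquad \exp\big(2M(e^{6r\eta}-1)\big)\le1+\tfrac12K^{-2}.
\end{equation}

\medskip
\noindent\textit{Step 1: building a box by successive cuts.}
Let $A=\prod_iI_i$ be dyadic and $L=L(A)$. Define integers $n_i\ge0$ by $2^{-n_i-1}<|I_i|\le2^{-n_i}$, so that $n_i\le2L$. Let $I_i^m$ be the smallest half-open interval that contains $I_i$ and has endpoints in $2^{-n_i-m}\Z$.

For $m>m_0$, a \emph{cut of level $m$} is a triple $(i,I_i^{m-1},I_i^m)$ with $I_i^m\ne I_i^{m-1}$. There are finitely many cuts. We list them by increasing level, and by increasing $i$ within a level, as $(i_j,J_j,J_j')$ for $1\le j\le N$. Put
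$$S_j:=J_j\setminus J_j',\qquad v_j:=|S_j|/|J_j|,\qquad\theta_j:=Kv_j .$$
Let $A_0:=\prod_iI_i^{m_0}$, and obtain $A_j$ from $A_{j-1}$ by replacing its side $J_j$ in direction $i_j$ with $J'_j$. Then $A_N=A$.

For a cut $j$ of level $m$, and for every coordinate $i$,
\begin{equation}\label{eq:cut}
|S_j|\le2^{1-n_{i_j}-m}\le2^{1-m},\qquad v_j\le2^{2-m},\qquad\sum_{l:\,i_l=i}\theta_l\le\eta .
\end{equation}
In particular $v_j\le\theta_j\le\frac12$. Since $|A_j|=(1-v_j)|A_{j-1}|$, we have
\begin{equation}\label{eq:vol}
\frac12\log\frac{|A_j|}{|A|}\le\sum_{l>j}v_l\le L,\qquad 0\le j\le N.
\end{equation}

For $m\ge1$, let $k_m:=\#\{i:\ 1-|I_i|\ge2^{-m}\}$. Every $i$ with $I_i^m\neq[0,1)$ is counted by $k_m$. Indeed, if $n_i\ge1$ then $1-|I_i|\ge\frac12$, and if $n_i=0$ then $1-|I_i^m|\ge2^{-m}$. Hence there are at most $k_m$ cuts of level $m$, and at most $k_m$ sides of $\prod_iI_i^{m-1}$ differ from $[0,1)$. Moreover,
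\begin{equation}\label{eq:km}
\sum_{m\ge1}2^{-m}k_m\le2\sum_i(1-|I_i|)\le2L,\qquad\sum_{m\ge1}m2^{-m}k_m\le C(1+L)\log(2d).
\end{equation}
For the second bound, use the first one when $m\le2\log_2(2d)$, and use $k_m\le d\le2^{m/2}$ otherwise.

\medskip
\noindent\textit{Step 2: decomposition of the indicator.}
Write $x^{i,s}$ for the point $x$ with its $i$-th coordinate replaced by $s$. For bounded measurable $\Phi$, define
$$R_j\Phi(x):=\frac1{|S_j|}\int_{S_j}\Phi(x^{i_j,s})\frac{\pi(x^{i_j,s})}{K\pi(x)}\,ds,\qquad h_j[\Phi]:=1_{A_{j-1}}\big(1_{\{x_{i_j}\in S_j\}}\Phi-\theta_jR_j\Phi\big).$$
By A2, $\|R_j\Phi\|_\infty\le\|\Phi\|_\infty$. By construction,
\begin{equation}\label{eq:step}
1_{A_j}\Phi=1_{A_{j-1}}(1-\theta_jR_j)\Phi-h_j[\Phi].
\end{equation}

Let $\xi_1,\dots,\xi_N$ be independent Bernoulli variables with means $\theta_1,\dots,\theta_N$. They are defined on an auxiliary probability space, whose expectation we denote by $\Ex$. Put
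$$\Psi_N:=1,\qquad\Psi_{j-1}:=(1-\xi_jR_j)\Psi_j .$$
Since $\xi_j$ is independent of $\Psi_j$, we have $\Ex\Psi_{j-1}=(1-\theta_jR_j)\Ex\Psi_j$. Apply \eqref{eq:step} to $\Phi=\Ex\Psi_j$ and sum over $j$. This gives
\begin{equation}\label{eq:tel}
1_A=\Ex\Big[1_{A_0}\Psi_0-\sum_{j=1}^Nh_j[\Psi_j]\Big].
\end{equation}
We group the terms by level. Set
$$f_{m_0}:=1_{A_0}\Psi_0-\pi(1_{A_0}\Psi_0),\qquad w_{m_0}:=2\tau\|\Psi_0\|^2_\infty\big(1_{A_0}+\pi(A_0)1_{\T^d}\big),$$
and, for each level $m>m_0$ that contains a cut,
$$f_m:=-\sum_{j\text{ of level }m}h_j[\Psi_j],\qquad w_m:=\sum_{j\text{ of level }m}4K^2|S_j|^2\|\Psi_j\|^2_\infty1_{A_{j-1}} .$$

We claim that $w_m$ controls $f_m$. For $m=m_0$ this is the second point of Lemma \ref{l:exp}. Let $m>m_0$, and let $j$ have level $m$. On a line in direction $i_j$ that meets $A_{j-1}$, the product of $h_j[\Psi_j]$ and the density $\pi$ equals
$$1_{S_j}\Psi_j\pi-\frac{1_{J_j}}{|J_j|}\int_{S_j}\Psi_j\pi .$$
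This function is supported in $J_j$ and has integral zero. On the other lines in that direction, $h_j[\Psi_j]$ vanishes. Therefore the primitive
$$U_j(x):=\int_0^{x_{i_j}}(h_j[\Psi_j]\,\pi)(x^{i_j,s})\,ds$$
vanishes at both ends of each line, and A2 gives
$$|U_j|\le2K|S_j|\,\|\Psi_j\|_\infty1_{A_{j-1}}\,\pi .$$
The directions $i_j$ within one level are distinct. Integration by parts and the Cauchy--Schwarz inequality then yield
$$\Big|\int f_mg^2d\pi\Big|=2\Big|\sum_j\int U_j\,g\,\partial_{i_j}g\,dx\Big|\le2\int\sqrt{w_m}\,|g|\,|\nabla g|\,d\pi,$$
which proves the claim. In particular $\pi(f_m)=0$, and \eqref{eq:tel} becomes
\begin{equation}\label{eq:dec}
1_A-\pi(A)=\sum_m\Ex f_m .
\end{equation}

Each $w_m$ is a combination, with nonnegative coefficients, of indicators of dyadic boxes containing $A$. Let $\bar w_m$ be the sum of these coefficients. If $L\le L_*$, then
\begin{equation}\label{eq:self}
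\hat\pi_T(w_m)\le\pi(w_m)+D\,\bar w_m .
\end{equation}

\medskip
\noindent\textit{Step 3: a union bound.}
A \emph{letter} consists of a coordinate $i$, two dyadic intervals, and a mark in $\{1,2,3,4\}$. Its \emph{cost} is $\log(16d)+q\log32$, where $q\ge0$ is the least integer such that all its endpoints lie in $2^{-q}\Z$. At most $4d\,16^q$ letters have a given $q$, so the sum of $e^{-\text{cost}}$ over all letters is at most $\frac12$. The cost $\ell(\omega)$ of a finite word $\omega$ is the sum of the costs of its letters. It follows that
\begin{equation}\label{eq:kraft}
\sum_\omega e^{-\ell(\omega)}\le2 .
\end{equation}

We attach a word $\omega_m$ to $(A,m,\xi)$. For $m>m_0$ it lists, in order:
\begin{itemize}
\item the triples $(i,[0,1),I_i^{m-1})$ with $I_i^{m-1}\ne[0,1)$, with mark $1$;
\item the cuts $j$ of level $m$, with mark $2+\xi_j$;
\item the cuts $j$ of higher level for which $\xi_j=1$, with mark $4$.
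\end{itemize}
For $m=m_0$ it lists the sides of $A_0$ different from $[0,1)$, in the same way and with mark $1$, and then the cuts with $\xi_j=1$, with mark $4$. The two types of word are distinguished by the presence of a mark $2$ or $3$.

A cut with $\xi_j=0$ acts as the identity in the recursion defining $\Psi$. Hence the triple $(f_m,w_m,\bar w_m)$ depends on $(A,m,\xi)$ only through $\omega_m$.

For each word $\omega$ arising in this way, with associated triple $(f,w,\bar w)$, apply the first point of Lemma \ref{l:exp} with
$$y=\ell(\omega)+z+\log4,\qquad\lambda=\Big(\frac{y}{T(\pi(w)+\varepsilon\bar w)}\Big)^{1/2}.$$
If $\bar w=0$, then $f=0$ and there is nothing to bound. By \eqref{eq:kraft}, all the resulting inequalities hold on one event of probability at least $1-e^{-z}$. On that event, \eqref{eq:self} gives
$$|\hat\pi_T(f_m)|\le\sqrt{y_m/T}\,\big(2\sqrt{\pi(w_m)}+\delta\sqrt{\bar w_m}\big),\qquad y_m:=\ell(\omega_m)+z+\log4,$$
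for all dyadic $A$ with $L\le L_*$, all $m$ and all $\xi$. From \eqref{eq:dec} and the Cauchy--Schwarz inequality for $\Ex$,
\begin{equation}\label{eq:sum}
|\hat\pi_T(A)-\pi(A)|\le\sum_m\sqrt{\Ex y_m/T}\,\big(2\sqrt{\Ex\pi(w_m)}+\delta\sqrt{\Ex\bar w_m}\big).
\end{equation}

\medskip
\noindent\textit{Step 4: summation over the levels.}
A letter in coordinate $i$ with endpoints in $2^{-n_i-m}\Z$ costs at most $C(1+L)(\log(2d)+m)$. The word $\omega_m$ has at most $2k_m$ letters with marks $1$, $2$ or $3$. By \eqref{eq:cut} and \eqref{eq:km}, the expected total cost of its letters with mark $4$ is at most
$$C(1+L)\sum_{m'}k_{m'}2^{-m'}(\log(2d)+m')\le C(1+L)^2\log(2d).$$
Therefore, with $u$ as in \eqref{eq:eps},
\begin{equation}\label{eq:y}
\Ex y_m\le C(1+L)^2(k_m+1)(u+m).
\end{equation}
Put $a_{m_0}:=\tau$, and $a_m:=k_m4^{-m}$ for $m>m_0$. We have $k_{m_0}\le CL$, and $k_m\ge1$ for every level that contains a cut. Using \eqref{eq:y}, \eqref{eq:km} and $\sqrt{u+m}\le\sqrt u+m/\sqrt u$, we obtain
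\begin{equation}\label{eq:levels}
\sum_m\sqrt{a_m\Ex y_m/T}\le C(1+L)^{3/2}\varepsilon+\frac{C(1+L)}{\sqrt T}\sum_{m>m_0}k_m2^{-m}\sqrt{u+m}\le C(1+L)^2\varepsilon .
\end{equation}
It remains to bound the weights $\Psi_j$.

\begin{lemma}\label{l:psi}
Let $0\le j\le N$. Under A2, $\Ex\|\Psi_j\|_\infty^2\le e^{3KL}$. Under A3,
$$\Ex\|\Psi_j\|^2_\infty\le\big(|A|/|A_j|\big)^{1/(4K)} .$$
\end{lemma}

By Lemma \ref{l:box}, $\pi(A_0)\le|A_0|^{1/(4K)}$ and $\pi(A_{j-1})\le(2|A_j|)^{1/K}\le2|A_j|^{1/(4K)}$. Under A3, Lemma \ref{l:psi} and \eqref{eq:cut} therefore give
$$\Ex\bar w_m\le Ca_m,\qquad\Ex\pi(w_m)\le Ca_me^{-L/(4K)}.$$
Under A2 they give $\Ex\pi(w_m)\le\Ex\bar w_m\le Ca_me^{3KL}$. Substituting these bounds into \eqref{eq:sum} and using \eqref{eq:levels} proves both statements. \qed

\subsection{Proof of Theorem \ref{t:main}}

The distance is at most one, so we may assume that $\varepsilon$ is smaller than a constant of our choice. Take $L_*=K\log(1/\varepsilon)$. Since $(1+L)^2e^{-L/(8K)}\le C$, the first point of Proposition \ref{p:main} gives, with probability at least $1-e^{-z}$,
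$$D\le C\varepsilon+C(1+L_*)^2\sqrt\varepsilon\,(\varepsilon+D).$$
For small $\varepsilon$ the coefficient of $\varepsilon+D$ is at most $\frac12$, and so $D\le C\varepsilon$. Letting $q\to\infty$ in the second point of Lemma \ref{l:box} gives $\bx{\hat\pi_T-\pi}\le D+2\varepsilon$. The bound on the expectation follows by integrating the tail. \qed

\subsection{Proof of Theorem \ref{t:gen}}

Again we may assume that $\varepsilon$ is small. Take $L_*=\log(1/\varepsilon)/(8K)$, so that $(1+L_*)^2e^{3KL_*/2}\le C\varepsilon^{-1/4}$. The second point of Proposition \ref{p:main} gives $D\le C\varepsilon^{3/4}+C\varepsilon^{1/4}D$, and hence $D\le C\varepsilon^{3/4}$. By Lemma \ref{l:box},
$$\bx{\hat\pi_T-\pi}\le C\varepsilon^{3/4}+2\varepsilon^{1/(8K^2)}\le C\varepsilon^{1/(8K^2)},$$
which is the stated bound. \qed

\subsection{Proof of Theorem \ref{t:low}}\label{ss:low}

We use the following consequence of \cite[Theorem 2.5]{Tsy}. Suppose that parameters $\pi_0,\dots,\pi_Q$, with $Q\ge2$, are at mutual distance at least $2\rho$. Suppose also that the laws of the data satisfy $\mathrm{KL}(P_j|P_0)\le\frac1{10}\log Q$ for all $j$. Then every estimator has error at least $\rho$, with probability at least an absolute positive constant, under one of the $P_j$.

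Fix a smooth function $\phi$ on $\R$, supported in $(0,1)$, with $|\phi|\le1$, $\int\phi=0$ and $c_\phi:=\int_0^{1/2}\phi>0$. Let $0<\alpha\le\alpha_0:=\min(\frac12,\frac M3)$.

Consider any smooth product density $\pi$ whose factors take values in $[1-\alpha,1+\alpha]$. It satisfies A3, because $\log\frac{1+\alpha}{1-\alpha}\le3\alpha$. The uniform law on the circle has Poincar\'e constant less than $\frac14$. By comparison and tensorization, $\pi$ has Poincar\'e constant at most $\frac34$. Hence
\begin{equation}\label{eq:speed}
(b,\sigma)=(\kappa\nabla\log\pi,\ \sqrt\kappa\,\mathrm{Id})\in\Sigma_{\rm rev}\qquad\text{for every }\kappa\ge1,
\end{equation}
and the invariant law of this diffusion is $\pi$.

Take $\kappa=1$. Let $\pi_0=1$, and let the other $Q=2d$ densities be $1\pm\alpha\phi(x_i)$. The boxes $\{x_i<\frac12\}$ show that these laws are at mutual distance at least $c_\phi\alpha$. By Girsanov's theorem,
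$$\mathrm{KL}(P_j|P_0)=\int\log\pi_j\,d\pi_j+\frac T4\int|\nabla\log\pi_j|^2d\pi_j\le C\alpha^2(1+T).$$
The choice $\alpha=\min\{\alpha_0,\,c\sqrt{\log(2d)/(1+T)}\}$, with $c$ small, concludes the proof. \qed

\subsection{Proof of Proposition \ref{p:ou}}

Let $Z$ be a standard normal variable, and define $a$ by $\PP(Z>a)=1/d$. Then $1\le a\le\sqrt{2\log d}$. A coordinate started in $[a,\infty)$ is above $a$ at a time $t\in(0,a^{-2}]$ with probability at least
$$\PP\Big(Z>\frac{a(1-e^{-t})}{\sqrt{1-e^{-2t}}}\Big)\ge\PP(Z>a\sqrt t)\ge\PP(Z>1).$$
A stationary coordinate spends an expected time $(T+1)/d$ above $a$ during $[0,T+1]$. By the strong Markov property, it visits $[a,\infty)$ during $[0,T]$ with probability at most $Ca^2(T+1)/d$.

Let $\mathcal I$ be the random set of coordinates that do so, and let $A=\{x:\ x_i\le a\text{ for all }i\in\mathcal I\}$. Then $\pi(A)\ge1-\#\mathcal I/d$, and $\E\#\mathcal I\le C(1+T)\log d$. On the other hand, $\hat\pi_T(A)=\hat\pi_T((-\infty,a]^d)$, whose expectation is $(1-1/d)^d\le e^{-1}$. \qed

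\section{Proofs of the main results, discrete framework}\label{s:pdisc}

\subsection{Proof of Proposition \ref{p:samp}}

Let $-H$ be the generator of $X$, so that $H$ is self-adjoint and nonnegative on $L^2(\pi)$. The self-adjoint operator $B:=\Delta H+e^G-1$ satisfies $e^G\le1+B$ in the sense of quadratic forms. Apply the Feynman--Kac formula on each of the $2n$ intervals of length $\Delta/2$. The expectation in the statement equals
$$\big\langle1,\ (e^{-B/2}e^Ge^{-B/2})^n\,1\big\rangle_{L^2(\pi)} .$$
Since $(1+t)e^{-t}\le1$ for all real $t$, we have
$$0\le e^{-B/2}e^Ge^{-B/2}\le(1+B)e^{-B}\le1,$$
and the result follows. \qed

\subsection{Proof of Theorem \ref{t:disc}}

Put $\zeta:=\varepsilon+\sqrt{(d+z)/n}$. We may assume that $\zeta\le\frac12$. By Theorem \ref{t:main}, outside an event of probability at most $e^{-z}$,
\begin{equation}\label{eq:good}
\bx{\hat\pi_T-\pi}\le C_1\zeta .
\end{equation}

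Let $F$ be a Borel set, and let $\rho,y>0$. Apply Proposition \ref{p:samp} with $G=\pm\lambda1_F$ and $\lambda=\min\{1,\sqrt{y/(n\rho)}\}$, and use $e^{\pm\lambda}-1\le\pm\lambda+\lambda^2$. By Markov's inequality, with probability at least $1-2e^{-y}$,
$$|\hat\pi_{n,\Delta}(F)-\hat\pi_T(F)|\le\lambda\hat\pi_T(F)+\frac{y}{\lambda n}.$$
On that event,
\begin{equation}\label{eq:bern}
\hat\pi_T(F)\le\rho\quad\Longrightarrow\quad|\hat\pi_{n,\Delta}(F)-\hat\pi_T(F)|\le2\sqrt{\rho y/n}+y/n .
\end{equation}

Let $p$ be the integer with $d\le2^p<2d$. For $m\ge0$ and $A=\prod_iI_i\in\G_{p+m}$, put
$$\gamma(A):=\sum_i(1-|I_i|)\le L(A).$$
The box $A$ is determined by the $2d$ distances between its faces and the corresponding faces of the cube. These distances are multiples of $2^{-p-m}$, and their sum is $\gamma(A)$. Hence
$$\sum_{A\in\G_{p+m}}e^{-d\gamma(A)}\le\big(1-e^{-d2^{-p-m}}\big)^{-2d}\le2^{2d(m+2)} .$$
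The numbers $y(A,m):=d\gamma(A)+3d(m+2)+z$ therefore satisfy
\begin{equation}\label{eq:yA}
\sum_{m\ge0}\sum_{A\in\G_{p+m}}2e^{-y(A,m)}\le e^{-z},\qquad\frac{y(A,m)}n\le C\zeta^2(1+m+\gamma(A)).
\end{equation}

Set $F(A,0):=A$. For $m\ge1$, set $F(A,m):=A^+\setminus A$, where $A^+$ is the smallest box of $\G_{p+m-1}$ containing $A$. The sides of $A^+$ exceed those of $A$ by a total length at most $2d\,2^{-p-m}\le2^{1-m}$. By Lemma \ref{l:box},
$$\pi(F(A,m))\le K2^{1-m}\qquad\text{and}\qquad\pi(F(A,m))\le e^{-(\gamma(A)-1)/K},$$
and both bounds also hold for $m=0$. Taking their geometric mean, we get $\pi(F(A,m))\le C2^{-m/2}e^{-\gamma(A)/(2K)}$.

Apply \eqref{eq:bern} to every $F=F(A,m)$, with $y=y(A,m)$ and $\rho=\pi(F)+2C_1\zeta$. The condition $\hat\pi_T(F)\le\rho$ follows from \eqref{eq:good}. By \eqref{eq:yA}, with probability at least $1-2e^{-z}$, both \eqref{eq:good} and the following bound hold for all $m$ and $A$, where $\gamma=\gamma(A)$:
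\begin{equation}\label{eq:link}
|\hat\pi_{n,\Delta}(F)-\hat\pi_T(F)|\le C\zeta\sqrt{1+m+\gamma}\,\big(2^{-m/4}e^{-\gamma/(4K)}+\sqrt\zeta\big)+C\zeta^2(1+m+\gamma).
\end{equation}

Take $m_*=\lceil\log_2(1/\zeta)\rceil$ and $L_*=K\log(1/\zeta)$. Let $A\in\G_{p+m_*}$ satisfy $L(A)\le L_*$, and let $A^{(m)}$ be the smallest box of $\G_{p+m}$ containing it. Then $\gamma(A^{(m)})\le L_*$ and
$$1_A=1_{A^{(0)}}-\sum_{m=1}^{m_*}1_{F(A^{(m)},m)} .$$
Summing \eqref{eq:link} over $m$ gives
$$|\hat\pi_{n,\Delta}(A)-\hat\pi_T(A)|\le C\zeta+C\big(\zeta\log(1/\zeta)\big)^{3/2}+C\big(\zeta\log(1/\zeta)\big)^2\le C\zeta .$$
By \eqref{eq:good}, the same bound holds with $\pi$ in place of $\hat\pi_T$. The second point of Lemma \ref{l:box}, with $q=p+m_*$, now gives $\bx{\hat\pi_{n,\Delta}-\pi}\le C\zeta$. The two regimes follow by integrating the tail and comparing the two terms. \qed

\subsection{Proof of Theorem \ref{t:lowdisc}}

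We keep the notation of Section \ref{ss:low}, and start with independent data. For $d<8$, the family of densities used there has $\mathrm{KL}\le n\alpha^2$. This gives the bound $c/\sqrt n$, which suffices.

Let $d\ge8$. The Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy} provides vectors $\chi^0=0,\chi^1,\dots,\chi^Q\in\{0,1\}^d$, with $Q\ge2^{d/8}$, at mutual Hamming distance at least $d/8$. For such a vector $\chi$, put
$$\pi_\chi(x):=\prod_{i=1}^d\big(1+\alpha\chi_i\,\phi(d\cdot x_i)\big).$$
The divergence of $\pi_\chi^{\otimes n}$ from the uniform law is at most $n\alpha^2$.

Take two distinct vectors $\chi,\chi'$ of the family. After exchanging them if necessary, there is a set $\mathcal I$ of at least $d/16$ coordinates on which $\chi_i=1$ and $\chi_i'=0$. For the box $A=\{x:\ x_i\ge\frac1{2d}\text{ for all }i\in\mathcal I\}$,
$$\pi_{\chi'}(A)=\Big(1-\frac1{2d}\Big)^{\#\mathcal I}\ge\frac12,\qquad\frac{\pi_\chi(A)}{\pi_{\chi'}(A)}\le\Big(1-\frac{c_\phi\alpha}d\Big)^{\#\mathcal I}\le e^{-c_\phi\alpha/16}.$$
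The laws are thus at mutual distance at least $c\alpha$. The choice $\alpha=\min\{\alpha_0,c\sqrt{d/n}\}$ proves the statement for independent data.

Now attach to each of these finitely many densities the diffusion \eqref{eq:speed}. As $\kappa\to\infty$ with $d$, $n$ and $\Delta$ fixed, the law of $(X_{t_1},\dots,X_{t_n})$ converges in total variation to $\pi^{\otimes n}$. The lower bound on the probability of error therefore carries over, uniformly in the estimator. So the minimax risk for the sampled diffusion is at least $c(1\wedge\sqrt{d/n})$.

Finally, the sample is a function of $(X_t)_{t\le n\Delta}$, so Theorem \ref{t:low} applies as well. The larger of the two lower bounds is at least half their sum. \qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{l:psi}}

We have $\|\Psi_{j}\|_\infty^2\le\prod_{l>j}4^{\xi_l}$ and $\Ex4^{\xi_l}\le e^{3\theta_l}$. The first bound then follows from \eqref{eq:vol}.

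Assume A3. Choose numbers $M_\Lambda\ge\sup V_\Lambda-\inf V_\Lambda$ such that $\sum_{\Lambda\ni i}M_\Lambda=M$ for every $i$. This is possible by increasing $M_{\{i\}}$. Fix a cut $l$, and write $i=i_l$. Then
$$\frac{\pi(x^{i,s})}{K\pi(x)}=\prod_{\Lambda\ni i}\exp\big(V_\Lambda(x)-V_\Lambda(x^{i,s})-M_\Lambda\big).$$
The factor indexed by $\Lambda$ lies in $[e^{-2M_\Lambda},1]$. It can be written as
$$e^{-2M_\Lambda}+(1-e^{-2M_\Lambda})\,\varphi_{i,\Lambda}(x,s),$$
where $\varphi_{i,\Lambda}$ takes values in $[0,1]$ and depends only on $s$ and on the coordinates of $x$ in $\Lambda$.

Let $\mathcal N_l$ be a random family that contains each $\Lambda\ni i$ independently, with probability $1-e^{-2M_\Lambda}$. The families $\mathcal N_l$ are taken independent of each other and of $\xi$. Define
$$\tilde R_l\Phi(x):=\frac1{|S_l|}\int_{S_l}\Phi(x^{i,s})\prod_{\Lambda\in\mathcal N_l}\varphi_{i,\Lambda}(x,s)\,ds .$$
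Then $\Ex\tilde R_l=R_l$. By \eqref{eq:eta},
\begin{equation}\label{eq:N}
\Ex1_{\{\mathcal N_l=\emptyset\}}=K^{-2},\qquad\Ex e^{6r\eta\,\#\mathcal N_l}\le\exp\big(2M(e^{6r\eta}-1)\big)\le1+\tfrac12K^{-2}.
\end{equation}
Put $\tilde\Psi_N=1$ and $\tilde\Psi_{l-1}=(1-\xi_l\tilde R_l)\tilde\Psi_l$. By independence, $\Psi_j=\Ex[\tilde\Psi_j\mid\xi]$. By Jensen's inequality, it is enough to bound $\Ex\|\tilde\Psi_j\|_\infty^2$.

Let $\Gamma_l$ be the union of the sets $\Lambda\in\mathcal N_{l'}$ over all $l'>l$ with $\xi_{l'}=1$. By backward induction, $\tilde\Psi_l$ depends only on the coordinates in $\Gamma_l$. Set
$$Z_l:=\sum_{l'\le l:\ i_{l'}\in\Gamma_l}\theta_{l'},\qquad Y_l:=\|\tilde\Psi_l\|_\infty^2\,e^{6Z_l},$$
so that $Y_N=1$. The set $\Gamma_{l-1}\setminus\Gamma_l$ has at most $r\,\xi_l\,\#\mathcal N_l$ elements. The last bound in \eqref{eq:cut} therefore gives
$$Z_{l-1}\le Z_l-\theta_l1_{\{i_l\in\Gamma_l\}}+r\eta\,\xi_l\,\#\mathcal N_l .$$
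Let $\Ex_l$ denote conditional expectation given $(\xi_{l'},\mathcal N_{l'})_{l'>l}$. There are two cases.

\begin{itemize}
\item Suppose that $i_l\notin\Gamma_l$. Then $\tilde\Psi_l$ does not depend on $x_{i_l}$. Hence $(1-\tilde R_l)\tilde\Psi_l$ is $\tilde\Psi_l$ multiplied by a function with values in $[0,1]$, and this function is zero when $\mathcal N_l=\emptyset$. By \eqref{eq:N},
$$\Ex_lY_{l-1}\le Y_l\Big(1-\theta_l+\theta_l\,\Ex\big[e^{6r\eta\,\#\mathcal N_l}1_{\{\mathcal N_l\ne\emptyset\}}\big]\Big)\le Y_l\Big(1-\frac{\theta_l}{2K^2}\Big).$$
\item Suppose that $i_l\in\Gamma_l$. The operator $1-\tilde R_l$ at most doubles the supremum norm, so
$$\Ex_lY_{l-1}\le Y_l\,e^{-6\theta_l}\big(1-\theta_l+4\cdot\tfrac32\,\theta_l\big)\le Y_l\,e^{-\theta_l}.$$
\end{itemize}
In both cases $\Ex_lY_{l-1}\le Y_l\,e^{-v_l/(2K)}$. Iterating and using \eqref{eq:vol}, we obtain
$$\Ex\|\tilde\Psi_j\|^2_\infty\le\Ex Y_j\le\exp\Big(-\frac1{2K}\sum_{l>j}v_l\Big)\le\Big(\frac{|A|}{|A_j|}\Big)^{1/(4K)},$$
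as claimed. \qed

\subsection{Proof of Lemma \ref{l:exp}}

1) We use the Feynman--Kac bound of Wu \cite{Wu}, which does not require reversibility. For bounded measurable $F$, it reads
$$\E\exp\int_0^TF(X_t)\,dt\le\exp\Big(T\sup_{\|g\|_2=1}\int\big(Fg^2-|\sigma^T\nabla g|^2\big)d\pi\Big),$$
where the supremum may be restricted to smooth $g$. Take $F=\pm\lambda f-\lambda^2w$. Since $w$ controls $f$, we have $\int Fg^2d\pi\le\|\nabla g\|_2^2$. By A1 the supremum is nonpositive, and Markov's inequality gives the claim.

2) Let $\psi=1_B\Psi$, and let $g$ be smooth with $\|g\|_2=1$. Put $\bar g=\pi(g)$ and $v=\mathrm{Var}_\pi(g)=1-\bar g^2\in[0,1]$. Then
$$\int(\psi-\pi(\psi))g^2d\pi=\int\psi\,(g-\bar g)(g+\bar g)\,d\pi-v\,\pi(\psi).$$
The absolute value of this expression is at most
$$\sqrt v\,\big(\|\psi g\|_2+2\|\psi\|_2\big)\le\sqrt{5\tau}\,\|\Psi\|_\infty\|\nabla g\|_2\Big(\int(1_B+\pi(B))g^2d\pi\Big)^{1/2}.$$
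Since $\sqrt5\le2\sqrt2$, the claim follows. \qed

\subsection{Proof of Lemma \ref{l:box}}

1) Consider the conditional density of $x_i$ given the other coordinates. By A2, its supremum is at most $K$ times its infimum. In particular it is bounded by $K$, which gives the first claim. It also follows that an interval of length $s$ has conditional probability at most
$$\frac{Ks}{1+(K-1)s}\le s^{1/K},$$
by the weighted inequality between arithmetic and geometric means. By averaging, the same bound holds conditionally on $x_1,\dots,x_{i-1}$. Multiplying over $i$ gives $\pi(A)\le|A|^{1/K}$.

2) Call $D_q$ the maximum in the statement. Let $A\in\G_q$ satisfy $L(A)>L_*$. Enlarge $A$ repeatedly by adding one grid cell to one of its sides. Each step at most doubles the volume, so we reach a box $A'\in\G_q$ containing $A$ with $e^{-L_*}\le|A'|\le2e^{-L_*}$. Both $\nu(A)$ and $\pi(A)$ lie in $[0,\pi(A')+D_q]$, and $\pi(A')\le2e^{-L_*/K}$. Thus
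$$|\nu(A)-\pi(A)|\le D_q+2e^{-L_*/K}\qquad\text{for all }A\in\G_q.$$

Now let $A$ be any box. Replacing each side by the union of the grid cells it contains gives $A^{\rm in}$, and replacing it by the union of the grid cells it meets gives $A^{\rm out}$. Both belong to $\G_q\cup\{\emptyset\}$, and $A^{\rm in}\subset A\subset A^{\rm out}$. In each direction the two unions differ by at most two cells. Hence $\pi(A^{\rm out}\setminus A^{\rm in})\le2Kd\,2^{-q}$, and the result follows from the monotonicity of $\nu$ and $\pi$. \qed

\end{document}
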